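\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the enclosure theorem]
{A short proof of the enclosure theorem for the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Brander, Kar
and Salo on the enclosure method for the $p$-Calder\'on problem. All of
their estimates are obtained, including the lower bound when the probing
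hyperplane just touches the inclusion. The proof uses Bernoulli's
inequality, a conserved quantity for Wolff's equation and the dilation of
one cone. It needs neither the periodicity of the Wolff solutions nor a
covering of the contact set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the problem of locating an inclusion in a nonlinear
conductor from voltages and currents measured at its surface. Brander, Kar
and Salo \cite[Theorem 4.1]{BKS} showed that the enclosure method finds the
convex hull of the inclusion. We give a simpler proof of their theorem.
Apart from calculus, it uses only the solvability of the Dirichlet problem
and the existence theorem for ordinary differential equations.

The enclosure method was invented by Ikehata \cite{Ik99,Ik00} for linear
equations. One takes a solution of the background equation that is
exponentially large on one side of a hyperplane and exponentially small on
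the other, and imposes its boundary values as a voltage. The indicator
function is the additional power consumed because of the inclusion. As the
exponential rate increases, this quantity blows up if the inclusion reaches
into the first half-space, and it decays if the inclusion stays away from it.

We now describe the nonlinear model. Let $\Omega\subset\R^n$, $n\geq2$, be
bounded and open, and let $1<p<\infty$. Write $L^\infty_+$ for the bounded
measurable functions with positive essential infimum. For a conductivity
$\sigma\in L^\infty_+(\Omega)$, the voltage $f$ produces a potential $u$ with
\begin{equation}\label{eq:dirichlet}
\begin{cases}
\dive(\sigma\abs{\nabla u}^{p-2}\nabla u)=0 &\text{in }\Omega,\\
u=f &\text{on }\partial\Omega.
\end{cases}
\end{equation}
The Dirichlet-to-Neumann map $\Lambda_\sigma$ (DN map) sends $f$ to the
resulting boundary current. The conductivity equals $1$ outside an unknown
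open set $D$ and jumps across $\partial D$.

\bigskip
\textbf{Inverse Problem:} Given $\Lambda_\sigma$, compute the convex hull
of $D$.
\bigskip

The solution in \cite{BKS} follows Ikehata's outline, which has three steps.
We keep the outline and reduce each step to one short calculation.

The first step compares the indicator function with the energy of the test
solution in $D$. In the linear case such comparisons go back to
\cite{Ik98,KSS}. In \cite[Lemma 2.1]{BKS} an explicit inequality for two
arbitrary conductivities is derived from a weighted Young inequality. The
theorem needs less than this. We use the same underlying convexity, but only
through the fact that two nonnegative functions of one variable have no
common zero.

The second step is a two-sided gradient bound for the exponential solutions
of Wolff \cite{Wolff}. In \cite[Lemma 3.1]{BKS} it is deduced from the global
existence and periodicity of their profile, which are quoted from Salo and
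Zhong \cite[Lemma 3.1]{SZ}. We do not use that lemma, and periodicity plays no
role. A single expression gives both the $p$-Laplacian of the solution and
the derivative of a conserved quantity, and the bound can be read off from
this quantity. The conservation law is known. It appears in polar coordinates
in the work of Qiu, Xu, Zhao and Zhou \cite[Section 2]{QXZZ}, who also note
that it bounds the polar radius. In the Cartesian form used here it is checked
by one differentiation.

The third step is a lower bound for an exponential integral over $D$ when the
hyperplane touches $\partial D$. In \cite[Lemma 4.7]{BKS} the contact set is
covered by finitely many balls, adapted coordinates are chosen in each, the
iterated integrals are summed, and an error term is absorbed. Choosing such
coordinates on a Lipschitz boundary takes care; compare
\cite[Section 4.1]{Ik22}. We keep one contact point and one interior cone, a
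familiar device in Ikehata's work on linear problems. Dilating the cone
cancels the normalizing power in the indicator function exactly, so no
asymptotic estimate is needed.

The closest later work is that of Brander, Harrach, Kar and Salo \cite{BHKS}.
They recover the convex hull by a short argument with no jump or regularity
assumption. However, they quote the first two steps from \cite{BKS}, and they
avoid the touching hyperplane, so they do not obtain the lower bound there.
Brander, Ilmavirta and Kar \cite[Lemma 4.5]{BIK}, who study insulating and
perfectly conducting inclusions, take the third step from \cite{BKS}.

Sections \ref{sec:energy} and \ref{sec:wolff} carry out the first two steps.
Section \ref{sec:main} states the theorem and completes its proof.
Section \ref{sec:remarks}, which the proof does not use, lists some variants.

\section{Energy inequality}\label{sec:energy}

All functions are real valued. For $\sigma\in L^\infty_+(\Omega)$ and
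$f\in W^{1,p}(\Omega)$, problem \eqref{eq:dirichlet} has exactly one weak
solution $u\in f+W^{1,p}_0(\Omega)$, and $u$ minimizes
$\int_\Omega\sigma\abs{\nabla v}^p\,dx$ in this class; see
\cite[Appendix]{SZ}. The DN map is defined by
\[
(\Lambda_\sigma f,g)
=\int_\Omega\sigma\abs{\nabla u}^{p-2}\nabla u\cdot\nabla g\,dx,
\qquad g\in W^{1,p}(\Omega).
\]
Since $u-f$ is a test function for the equation, we have
$(\Lambda_\sigma f,f)=\int_\Omega\sigma\abs{\nabla u}^p\,dx$. Weak solutions
for $\sigma=1$ are called $p$-harmonic.

\begin{lemma}\label{lem:energy}
Let $D\subset\Omega$ be measurable. Suppose that $\sigma=1$ in
$\Omega\setminus D$ and $0<\eps\leq\sigma-1\leq M$ in $D$. There is
$c=c(p,\eps)>0$ such that
\[
c\int_D\abs{\nabla u_0}^p\,dx
\leq((\Lambda_\sigma-\Lambda_1)u_0,u_0)
\leq M\int_D\abs{\nabla u_0}^p\,dx
\]
for every $p$-harmonic $u_0\in W^{1,p}(\Omega)$ with $\nabla u_0\neq0$ almost
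everywhere.
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{eq:dirichlet} with $f=u_0$. The middle term is
\[
E=\int_\Omega\bigl(\sigma\abs{\nabla u}^p-\abs{\nabla u_0}^p\bigr)\,dx.
\]
By minimality, replacing $u$ by $u_0$ can only increase it. This is the upper
bound.

Put $q=\abs{\nabla u}/\abs{\nabla u_0}$. Testing the equation for $u_0$ with
$u-u_0$ gives
\[
0=\int_\Omega\abs{\nabla u_0}^{p-2}\nabla u_0\cdot\nabla(u-u_0)\,dx
\leq\int_\Omega(q-1)\abs{\nabla u_0}^p\,dx.
\]
Subtracting $p$ times the last integral from $E$, we get
\begin{equation}\label{eq:bernoulli}
E\geq\int_\Omega
\Bigl(\bigl[q^p-1-p(q-1)\bigr]+(\sigma-1)q^p\Bigr)\abs{\nabla u_0}^p\,dx.
\end{equation}
By Bernoulli's inequality the square bracket is nonnegative and vanishes only
at $q=1$. In particular we may discard $\Omega\setminus D$. Moreover, the sum
of the bracket and $\eps q^p$ is a positive continuous function of
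$q\in[0,\infty)$ which tends to infinity. It therefore has a minimum $c>0$,
and the lower bound follows.
\end{proof}

\section{Wolff solutions}\label{sec:wolff}

Fix $(a_0,b_0)\in\R^2\setminus\{0\}$. Wolff's profile is the solution of
\begin{equation}\label{eq:ode}
a''+\frac{(2p-3)(a')^2+(p-1)a^2}{(p-1)(a')^2+a^2}\,a=0,
\qquad (a(0),a'(0))=(a_0,b_0).
\end{equation}
For orthonormal vectors $\rho,\rho^\perp\in\R^n$ and parameters $\tau>0$ and
$t\in\R$, the Wolff solution is
\begin{equation}\label{eq:u0}
u_0(x)=e^{\tau(x\cdot\rho-t)}\,a(\tau x\cdot\rho^\perp).
\end{equation}

\begin{lemma}\label{lem:wolff}
The profile $a$ exists and is smooth on all of $\R$. The function $u_0$ is
$p$-harmonic, and
\[
c\,\tau e^{\tau(x\cdot\rho-t)}\leq\abs{\nabla u_0(x)}
\leq C\tau e^{\tau(x\cdot\rho-t)},\qquad x\in\R^n,
\]
where $c,C>0$ depend only on $p$, $a_0$ and $b_0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ode} is a smooth autonomous system for $(a,a')$ in
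$\R^2\setminus\{0\}$. Take its maximal solution and put $R=a^2+(a')^2$, so
that $R'=2a'(a+a'')$. With the denominator cleared, the equation reads
\[
W:=\bigl(a^2+(p-1)(a')^2\bigr)(a+a'')+(p-2)Ra=0.
\]
Since $a^2+(p-1)(a')^2=(p-1)R-(p-2)a^2$, we have
\[
\Bigl((p-1)\log R+(p-2)\frac{a^2}{R}\Bigr)'=\frac{2a'W}{R^2}=0.
\]
But $0\leq a^2/R\leq1$, so $\abs{\log R-\log R(0)}\leq\abs{p-2}/(p-1)$. Thus
$(a,a')$ stays in a compact subset of $\R^2\setminus\{0\}$, and the solution
is global.

Evaluate $a$, $a'$, $R$ and $W$ at $\tau x\cdot\rho^\perp$. Then
\[
\nabla u_0=\tau e^{\tau(x\cdot\rho-t)}(a\rho+a'\rho^\perp),
\qquad
\abs{\nabla u_0}=\tau e^{\tau(x\cdot\rho-t)}R^{1/2},
\]
which gives the gradient bounds. Finally,
\begin{align*}
\dive(\abs{\nabla u_0}^{p-2}\nabla u_0)
&=\tau^pe^{(p-1)\tau(x\cdot\rho-t)}
  \Bigl((p-1)R^{\frac{p-2}{2}}a+\bigl(R^{\frac{p-2}{2}}a'\bigr)'\Bigr)\\
&=\tau^pe^{(p-1)\tau(x\cdot\rho-t)}R^{\frac{p-4}{2}}\,W=0.\qedhere
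\end{align*}
\end{proof}

As $u_0$ is a smooth solution in $\R^n$, its restriction to the bounded set
$\Omega$ is a weak solution in $W^{1,p}(\Omega)$.

\section{Main result and its proof}\label{sec:main}

Our hypotheses are those of \cite[Section 4]{BKS}. Let $\Omega\subset\R^n$,
$n\geq2$, be bounded and open, and let $1<p<\infty$. Let $D\subset\Omega$ be a
nonempty open set with Lipschitz boundary, not necessarily connected. The
conductivity is $\sigma=1+\sigma_D\chi_D$ with $\sigma_D\in L^\infty_+(D)$. We
fix $\rho$, $\rho^\perp$ and the profile $a$, and let $u_0$ be given by
\eqref{eq:u0}.

\begin{definition}[Indicator function]
For $\tau>0$ and $t\in\R$, set
\[
I_\rho(u_0,\tau,t)=\tau^{n-p}((\Lambda_\sigma-\Lambda_1)u_0,u_0).
\]
\end{definition}

\begin{definition}[Support function]
Set $h_D(\rho)=\sup_{x\in D}x\cdot\rho$.
\end{definition}

\begin{thm}[{\cite[Theorem 4.1]{BKS}}]\label{thm:main}
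The indicator function is positive, and the following estimates hold with
constants $c,C>0$ independent of $\tau$.
\begin{enumerate}
\item If $t>h_D(\rho)$, then $I_\rho(u_0,\tau,t)\leq Ce^{-c\tau}$ for $\tau>0$.
\item If $t=h_D(\rho)$, then $I_\rho(u_0,\tau,t)\leq C\tau^n$ for $\tau>0$, and
$I_\rho(u_0,\tau,t)\geq c$ for $\tau\geq1$.
\item If $t<h_D(\rho)$, then $I_\rho(u_0,\tau,t)\geq ce^{c\tau}$ for
$\tau\geq1$.
\end{enumerate}
In particular, as $\tau\to\infty$, it tends to zero in the first case, has
positive lower limit in the second, and tends to infinity in the third.
\end{thm}

\begin{proof}
Write $h=h_D(\rho)$ and
\[
J(\tau)=\tau^n\int_De^{p\tau(x\cdot\rho-h)}\,dx.
\]
Lemmas \ref{lem:energy} and \ref{lem:wolff} give, for all $\tau>0$ and
$t\in\R$,
\begin{equation}\label{eq:comparison}
c\,e^{p\tau(h-t)}J(\tau)\leq I_\rho(u_0,\tau,t)\leq Ce^{p\tau(h-t)}J(\tau).
\end{equation}
Since $x\cdot\rho\leq h$ in $D$, we have $0<J(\tau)\leq\abs{D}\tau^n$.

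Choose $x_0\in\overline D$ with $x_0\cdot\rho=h$. As $D$ is open,
$x_0\in\partial D$. Near $x_0$ the set $D$ is the region above the graph of an
$L$-Lipschitz function, in suitable orthonormal coordinates. Hence $D$
contains $x_0+\Gamma$, where
$\Gamma=\{y: y_n>L\abs{y'},\ \abs{y}<r\}$ for some $r>0$. For $\tau\geq1$ we
have $\tau^{-1}\Gamma\subset\Gamma$, and the substitution $x=x_0+y/\tau$ gives
\[
J(\tau)\geq\tau^n\int_{x_0+\tau^{-1}\Gamma}e^{p\tau(x-x_0)\cdot\rho}\,dx
=\int_\Gamma e^{p\,y\cdot\rho}\,dy.
\]
The right-hand side is a positive constant.

Inserting the two bounds for $J$ into \eqref{eq:comparison} proves (2) and
(3). It also proves (1), because $\tau^ne^{-p\tau(t-h)/2}$ is bounded on
$(0,\infty)$ when $t>h$.
\end{proof}

\begin{corollary}\label{cor:hull}
For every unit vector $\rho$ and every $t\in\R$,
\[
h_D(\rho)=t+\lim_{\tau\to\infty}\frac{\log I_\rho(u_0,\tau,t)}{p\tau}.
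\]
Consequently $\Lambda_\sigma$ determines the convex hull of $D$.
\end{corollary}

\begin{proof}
Take logarithms in \eqref{eq:comparison} and use $c\leq J(\tau)\leq C\tau^n$
for $\tau\geq1$. The convex hull of the open set $D$ is the interior of
$\bigcap_{\abs{\rho}=1}\{x:x\cdot\rho\leq h_D(\rho)\}$.
\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{rem}
Lemmas 4.2 and 4.3 of the arXiv version of \cite{BKS} have $2\tau$ where
\eqref{eq:comparison} and Corollary \ref{cor:hull} have $p\tau$. The energy is
homogeneous of degree $p$, so $p\tau$ is the correct factor. This does not
affect the main theorem of \cite{BKS}.
\end{rem}

\begin{rem}
The estimate \eqref{eq:comparison} holds for any measurable $D$, and the cone
serves only to supply volume near $x_0$. Suppose that one point $x_0$ with
$x_0\cdot\rho=h_D(\rho)$ satisfies $\abs{D\cap B(x_0,r)}\geq\delta r^n$ for
$0<r\leq1$, where $\delta>0$. Integrating over $D\cap B(x_0,1/\tau)$ gives
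$J(\tau)\geq\delta e^{-p}$ for $\tau\geq1$. So Theorem \ref{thm:main} holds in
the direction $\rho$ with no other assumption on the boundary.
\end{rem}

\begin{rem}
Inclusions of lower conductivity can be handled in the same way. Inequality
\eqref{eq:bernoulli} holds for every $\sigma\in L^\infty_+(\Omega)$, and its
integrand is smallest at $q=\sigma^{-1/(p-1)}$. Together with the minimality
of $u$, this gives
\[
(p-1)\int_\Omega\bigl(1-\sigma^{-\frac1{p-1}}\bigr)\abs{\nabla u_0}^p\,dx
\leq E\leq\int_\Omega(\sigma-1)\abs{\nabla u_0}^p\,dx,
\]
which is the inequality of \cite[Lemma 2.1]{BKS} for background conductivity
$1$. If $\sigma=1$ outside $D$ and $\eps\leq\sigma\leq1-\eps$ in $D$, then $-E$
is comparable to $\int_D\abs{\nabla u_0}^p\,dx$. Theorem \ref{thm:main} then
holds for $-I_\rho$, as observed in \cite[Remark 5.1]{BKS}.
\end{rem}

\end{document}
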